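\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The growth threshold for zero products]{The growth threshold for zero products of Toeplitz operators with harmonic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a product of $N$ Toeplitz operators with harmonic symbols on the
Fock space over $\mathbb C^n$. If the symbols grow at most like
$e^{o(|z|^2)}$, we prove that the product has finite rank only when one
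symbol is zero. This fails for symbols that are $O(e^{c|z|^2})$, however
small $c>0$ is. For a given $N$, the critical value of $c$ has order
$1/N$. For pluriharmonic symbols it lies between $1/N$ and
$(\pi+\frac12+o(1))/N$. We also prove a zero-product theorem for two
operators defined on the reproducing kernels, when one symbol is
pluriharmonic and the other is merely measurable. The main tool is a norm
identity that exchanges left and right multiplication in the Moyal product.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

The zero-product problem goes back to Brown and Halmos \cite{BH}, who showed
that two nonzero Toeplitz operators on the Hardy space of the circle have a
nonzero product. Aleman and Vukoti\'c \cite{AV} extended this to any finite
number of factors. On Bergman spaces, positive answers are known for
harmonic symbols. The theorem for two bounded harmonic symbols on the disk
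is due to Ahern and \v{C}u\v{c}kovi\'c \cite{AC}. On the ball, Le and
Tikaradze \cite{LT} treated two bounded pluriharmonic symbols, and Wang and
Zhao \cite{WZ} treated harmonic symbols continuous up to the boundary.

Our setting is the Fock space $\mathcal F^2(\mathbb C^n)$, $n\ge1$, of
entire functions in $L^2(d\mu)$, where
$$
d\mu(z)=\pi^{-n}e^{-|z|^2}\,dV(z)
$$
and $dV$ is Lebesgue measure. With $z\cdot w=\sum_kz_kw_k$, the reproducing
kernels are $K_a(z)=e^{z\cdot\overline a}$. If $P$ denotes the orthogonal
projection onto $\mathcal F^2(\mathbb C^n)$, then
$$
T_\varphi h=P(\varphi h),\qquad
\operatorname{Dom}(T_\varphi)
=\{h\in\mathcal F^2(\mathbb C^n):\varphi h\in L^2(d\mu)\}.
$$
Products have their natural domains. We say that an operator is
\emph{defined on kernels} if its domain contains every $K_a$. A symbol is
\emph{harmonic} if it is annihilated by the Laplacian of $\mathbb R^{2n}$,
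and \emph{pluriharmonic} if it equals $f+\overline g$ with $f,g$ entire.
The two notions agree for $n=1$, and the first is more general for $n\ge2$.

\begin{problem}\label{Q1}
Let $\varphi_1,\ldots,\varphi_N$ be harmonic on $\mathbb C^n$. Suppose that
$T_{\varphi_1}\cdots T_{\varphi_N}$ is defined on kernels and annihilates
all of them. Is one of the symbols identically zero?
\end{problem}

For general symbols the answer is negative. Bauer and Le
\cite[Proposition 3.7]{BL} found a zero product with three nonzero bounded
radial symbols. For $n\ge2$, Qin \cite[Theorem 1.1]{QinZero} found one with
two nonzero Schwartz symbols. Positive results for two bounded symbols hold
when one of them is radial \cite{BL}, and, for $n=1$, when their Fourier
transforms satisfy a common cone condition \cite[Corollary 1.6]{QinCone}.

Bauer, Choe, and Koo \cite[Theorem 4.2]{BCK} studied Problem \ref{Q1} for
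$n=1$ and symbols $f+\overline g$ with $f,g$ of exponential type. They
obtained an affirmative answer for two factors whose product vanishes in
both orders. Other two-factor results for particular classes of symbols
appear in \cite{Agbor,QinBH}. The work closest to ours is that of Liu, Qin,
and Huang \cite[Theorem 1.2]{LQH}, who answered Problem \ref{Q1}
affirmatively for every $N$ when $n=1$ and the entire parts have
exponential type. The two-factor case for pluriharmonic symbols of
exponential type on $\mathbb C^n$ was posed in
\cite[Question 5.1]{QinZero}.

We measure growth with the classes
$$
\mathcal D_c=\{u\text{ measurable}:ue^{-c|\cdot|^2}\in L^\infty\},
\qquad
\operatorname{Sym}(\mathbb C^n)=\bigcap_{c>0}\mathcal D_c.
$$
Let $\mathcal H(\mathbb C^n)$ consist of the entire functions that lie in
$\mathcal D_c$ for some $c<1/2$. It contains the kernels, and $T_\varphi$
maps it into itself whenever $\varphi\in\operatorname{Sym}(\mathbb C^n)$
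\cite[Section 2.2]{BCK}.

\begin{theorem}\label{T1}
Let $\varphi_j\in\mathcal D_{c_j}$ be harmonic on $\mathbb C^n$, where
$0<c_j<1/2$ and $1\le j\le N$, and let
$T=T_{\varphi_1}\cdots T_{\varphi_N}$ be defined on kernels. Assume that
\begin{equation}\label{E1}
\sum_{j=1}^N\arctan c_j<\frac\pi4,
\end{equation}
or that all the symbols are pluriharmonic and
\begin{equation}\label{E2}
\sum_{j=1}^Nc_j<1.
\end{equation}
Then the following are equivalent.
\begin{enumerate}
\item\label{T1a} $T$ vanishes on its domain.
\item\label{T1b} The functions $TK_a$, $a\in\mathbb C^n$, span a
finite-dimensional space.
\item\label{T1c} One of the symbols is identically zero.
\end{enumerate}
\end{theorem}

For harmonic symbols in $\operatorname{Sym}(\mathbb C^n)$, all the
hypotheses hold automatically, for every $n$ and $N$. Theorem \ref{T1}
therefore contains the theorem of \cite{LQH} and answers
\cite[Question 5.1]{QinZero}. In this class it extends to sums of products.

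\begin{corollary}\label{C1}
Let $\mathcal T$ be the algebra of operators on $\mathcal H(\mathbb C^n)$
generated by the $T_\varphi$ with harmonic
$\varphi\in\operatorname{Sym}(\mathbb C^n)$. If $A,B\in\mathcal T$ and $AB$
has finite rank, then $A=0$ or $B=0$.
\end{corollary}

Our second theorem shows that the unrestricted answer to Problem \ref{Q1}
is negative, and that $\operatorname{Sym}(\mathbb C^n)$ cannot be replaced
by any of the classes $\mathcal D_c$.

\begin{theorem}\label{T2}
Let $n\ge1$ and $\Gamma>\pi+\frac12$. For every sufficiently large $N$,
there are nonzero pluriharmonic symbols
$\varphi_1,\ldots,\varphi_N\in\mathcal D_{\Gamma/N}$ such that
$T_{\varphi_1}\cdots T_{\varphi_N}$ is defined on kernels and annihilates
all of them. There is also such a product with $17$ symbols in
$\mathcal D_{1/3}$.
\end{theorem}

Thus, for $N$ harmonic symbols in $\mathcal D_c$, the answer changes at a
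value of $c$ of order $1/N$. We do not determine the exact constant. With
two factors, it is enough that each operator be defined on kernels, and
one of the symbols can be arbitrary.

\begin{theorem}\label{T3}
Let $\varphi$ be pluriharmonic and $u$ measurable on $\mathbb C^n$, and let
$T_\varphi$ and $T_u$ be defined on kernels. If one of the products
$T_\varphi T_u$ and $T_uT_\varphi$ is defined on kernels and annihilates
all of them, then $\varphi\equiv0$ or $u=0$ almost everywhere.
\end{theorem}

From \cite{LQH} we take the plan of encoding a product by an entire
function of twice as many variables and cancelling its factors by a Fock
norm identity. The identity used there is specific to a factor
$f+\overline g$. We use instead
$$
\|F\star U\|=\|U\star F^\dagger\|,
$$
where $\star$ is the Moyal product, $\dagger$ is an antilinear
automorphism, and $F,U$ are arbitrary polynomials. The invariant inner
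product behind this identity is known in representation theory
\cite{PU,ES,Klyuev}. It turns $F\star G=0$ into
$G\star H\star F^\dagger=0$ for every polynomial $H$. Reversing two factors
and inserting a third is also a step in \cite{QinCone}, where it is
combined with a support theorem. Convergence of the Moyal product for
functions of order two and minimal type is known \cite{OMMY,Soloviev}.
Section \ref{S2} proves the estimates needed for positive type. The
cancellation is carried out in Sections \ref{S3} and \ref{S4}, and
Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S5}
and \ref{S6}.

\section{Gaussian-type functions and Toeplitz operators}\label{S2}

Write $\mu_d$ for the measure $\pi^{-d}e^{-|\zeta|^2}dV$ on $\mathbb C^d$.
Completing the square gives
\begin{equation}\label{E3}
\int e^{\delta|\zeta|^2+2\operatorname{Re}(\zeta\cdot b)}\,d\mu_d(\zeta)
=(1-\delta)^{-d}e^{|b|^2/(1-\delta)},\qquad\delta<1,\quad b\in\mathbb C^d.
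\end{equation}
If $H(\zeta,\eta)$ is a polynomial on $\mathbb C^d\times\mathbb C^d$ and
$p,q\in\mathbb C^d$, then
\begin{equation}\label{E4}
(e^{\partial_\zeta\cdot\partial_\eta}H)(0,0)
=\int H(\zeta+p,\overline\zeta+q)\,
e^{-\zeta\cdot q-p\cdot\overline\zeta-p\cdot q}\,d\mu_d(\zeta).
\end{equation}
For $p=q=0$, this is the orthogonality relation for monomials. The right
side is entire in $(p,q)$, and a translation shows that it is constant on
the set $q=\overline p$. It is therefore constant.

We will also use the following uniqueness statement. If
$u\in\mathcal D_c$ on $\mathbb C^d$ and $c<1$, then
\begin{equation}\label{E5}
\int\zeta^\alpha\overline\zeta^{\,\beta}u\,d\mu_d=0
\ \text{ for all }\alpha,\beta
\quad\Longrightarrow\quad u=0\ \text{ almost everywhere}.
\end{equation}
Indeed, the Fourier transform of $ue^{-|\cdot|^2}$ is real analytic, and
the hypothesis says that its Taylor series at zero vanishes.

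For $s>0$, let $E_s$ be the Banach space of entire functions on
$\mathbb C^d$ with
$$
\|F\|_s=\sup_x|F(x)|e^{-s|x|^2}<\infty.
$$
The dimension will be $n$ or $2n$. If $F=\sum a_\alpha x^\alpha$, put
$F^\#=\sum|a_\alpha|x^\alpha$.

\begin{lemma}\label{L1}
Let $0<s<t$ and $F\in E_s$. The Taylor polynomials of $F$ converge to $F$
in $E_t$, and $\|F^\#\|_t\le C\|F\|_s$ with $C=C(d,s,t)$. Every
holomorphic differential operator with polynomial coefficients is bounded
from $E_s$ to $E_t$.
\end{lemma}

\begin{proof}
Define a Hilbert norm by
$$
\nu(F)^2=\Bigl(\frac{2t}\pi\Bigr)^d\int|F|^2e^{-2t|x|^2}\,dV
=\sum_\alpha\frac{|a_\alpha|^2\alpha!}{(2t)^{|\alpha|}}.
$$
The integral gives $\nu(F)\le C\|F\|_s$. The series and the Cauchy--Schwarz
inequality give $\|G\|_t\le\nu(G)$ for every entire $G$. The first two
assertions follow by applying this to the tails of the Taylor series and
to $F^\#$. The last follows from Cauchy's estimates on polydiscs of radius
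one.
\end{proof}

Points of $\mathbb C^{2n}$ are written $x=(z,w)$. We call a function
\emph{split} if it is the sum of a function of $z$ and a function of $w$.

\begin{lemma}\label{L2}
Let $\varphi\in\mathcal D_c$ be harmonic on $\mathbb C^n$, with $0<c<1/2$.
There is $\Phi\in E_c$ on $\mathbb C^{2n}$ such that
$\Phi(z,\overline z)=\varphi(z)$. Its Taylor polynomials $\Phi_m$ satisfy
$\partial_z\cdot\partial_w\Phi_m=0$. If $\varphi$ is pluriharmonic, then
$\Phi$ and all $\Phi_m$ are split. Moreover,
\begin{equation}\label{E6}
\int|\Phi_m(\zeta,\overline\zeta)-\varphi(\zeta)|^2|K_a(\zeta)|^2\,
d\mu(\zeta)\longrightarrow0,\qquad a\in\mathbb C^n.
\end{equation}
\end{lemma}

\begin{proof}
Define the entire function
$$
\Phi(z,w)=\Bigl(\frac{2c}\pi\Bigr)^n\int\varphi(\zeta)
e^{-2c(\zeta-z)\cdot(\overline\zeta-w)}\,dV(\zeta).
$$
The identity
$$
|\zeta|^2-2\operatorname{Re}\bigl((\zeta-z)\cdot(\overline\zeta-w)\bigr)
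=|z|^2+|w|^2-|\zeta-z-\overline w|^2
$$
shows that $\Phi\in E_c$. By the mean value property,
$\Phi(z,\overline z)=\varphi(z)$. An entire function that vanishes on
$w=\overline z$ is zero. Hence $\partial_z\cdot\partial_w\Phi=0$, and in the
pluriharmonic case $\partial_{z_k}\partial_{w_l}\Phi=0$ for all $k,l$. These
equations pass to each homogeneous part of $\Phi$.

Homogeneous harmonic polynomials of different degrees are orthogonal on
each sphere centered at zero. The integral of
$|\Phi_m(\zeta,\overline\zeta)-\varphi(\zeta)|^2$ over such a sphere is
therefore at most that of $|\varphi|^2$, and it tends to zero. Dominated
convergence with the radial weight $e^{2|a||\zeta|-|\zeta|^2}$ proves
\eqref{E6}.
\end{proof}

The Moyal product of two polynomials on $\mathbb C^{2n}$ is
\begin{equation}\label{E7}
(F\star G)(z,w)=
e^{\frac12(\partial_w\cdot\partial_{z'}-\partial_z\cdot\partial_{w'})}
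F(z,w)G(z',w')\Big|_{(z',w')=(z,w)}.
\end{equation}
It makes the polynomials into an associative algebra with unit $1$, the
Weyl algebra, which is generated by the coordinates (see \cite{PU}). From
\eqref{E7},
\begin{equation}\label{E8}
\begin{aligned}
z_k\star G&=(z_k-\tfrac12\partial_{w_k})G,&\qquad
w_k\star G&=(w_k+\tfrac12\partial_{z_k})G,\\
G\star z_k&=(z_k+\tfrac12\partial_{w_k})G,&
G\star w_k&=(w_k-\tfrac12\partial_{z_k})G.
\end{aligned}
\end{equation}
In particular, for each of the $2n$ coordinates $x_k$,
\begin{equation}\label{E9}
x_kG=\tfrac12(x_k\star G+G\star x_k).
\end{equation}
Left and right multiplication by a polynomial are differential operators
with polynomial coefficients, and so they act on all entire functions. On
polynomials in $z$ alone, or in $w$ alone, $\star$ is the ordinary product.
With $J=e^{\frac12\partial_z\cdot\partial_w}$, we also have
\begin{equation}\label{E10}
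g(w)\star f(z)=J\bigl(f(z)g(w)\bigr).
\end{equation}

For $x=(z,w)$, put $x^*=(\overline w,-\overline z)$. This is an antilinear
isometry with $x^{**}=-x$ and $x^*\cdot\overline x=0$. If
$\lambda,\kappa>0$ and $\lambda\kappa=1/2$, then \eqref{E4} with $p=q=0$
gives, for polynomials,
\begin{equation}\label{E11}
(F\star G)(x)=\int F(x+\lambda\zeta)\,G(x+\kappa\zeta^*)\,
d\mu_{2n}(\zeta).
\end{equation}

\begin{lemma}\label{L3}
If $s,t>0$ and $st<1$, then all polynomials $F,G$ satisfy
$$
\|F\star G\|_{(s+t)/(1-st)}\le(1-\sqrt{st})^{-2n}\|F\|_s\|G\|_t.
$$
\end{lemma}

\begin{proof}
Take $\lambda^2=\frac12\sqrt{t/s}$ and $\kappa^2=\frac12\sqrt{s/t}$, so that
$s\lambda^2+t\kappa^2=\sqrt{st}$. Fix $x$ and put
$$
y_1=\frac{x-tx^*}{1-st},\qquad y_2=\frac{x+sx^*}{1-st},\qquad
p=-2t\kappa y_2^*,\qquad q=2s\lambda\overline{y_1}.
$$
Then $x+\lambda p=x-ty_2^*=y_1$ and
$x+\kappa(\overline q)^*=x+sy_1^*=y_2$. Shifting \eqref{E11} by means of
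\eqref{E4}, we get
$$
(F\star G)(x)=\int F(y_1+\lambda\zeta)\,G(y_2+\kappa\zeta^*)\,
e^{-\zeta\cdot q-p\cdot\overline\zeta-p\cdot q}\,d\mu_{2n}(\zeta).
$$
Since $|y_2+\kappa\zeta^*|=|y_2^*-\kappa\zeta|$, we have
$$
s|y_1+\lambda\zeta|^2+t|y_2+\kappa\zeta^*|^2
=s|y_1|^2+t|y_2|^2
+\operatorname{Re}(\zeta\cdot q+p\cdot\overline\zeta)+\sqrt{st}\,|\zeta|^2.
$$
The terms linear in $\zeta$ therefore cancel when the integrand is
estimated. By the orthogonality of $x$ and $x^*$, the constant term is
$$
s|y_1|^2+t|y_2|^2-p\cdot q
=\frac{s(1+t^2)+t(1+s^2)-2st(s+t)}{(1-st)^2}|x|^2
=\frac{s+t}{1-st}|x|^2.
$$
The remaining integral equals $(1-\sqrt{st})^{-2n}$ by \eqref{E3}.
\end{proof}

\begin{proposition}\label{P1}
Let $s_1,\ldots,s_N>0$. If $\sum_j\arctan s_j<\pi/4$, there are $r\in(0,1)$
and $C>0$ such that
\begin{equation}\label{E12}
\|F_1\star\cdots\star F_N\|_r\le C\prod_{j=1}^N\|F_j\|_{s_j}
\end{equation}
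for all polynomials $F_j$. If $\sum_js_j<1$, the same conclusion holds for
all split polynomials $F_j$.
\end{proposition}

\begin{proof}
The first assertion follows by iterating Lemma \ref{L3}, with
$r=\tan(\sum_j\arctan s_j)$.

For the second, write $F_j=F_j(z,0)+(F_j(0,w)-F_j(0,0))$ and expand the
product. It suffices to estimate $Y=A_1\star\cdots\star A_N$, where $A_j$
depends only on $z$ for $j$ in some set $I$, and only on $w$ for
$j\notin I$. Put
$$
f(z)=\prod_{j\in I}A_j^\#(z),\qquad g(w)=\prod_{j\notin I}A_j^\#(w).
$$
Write $F\ll G$ if each coefficient of $F^\#$ is at most the corresponding
coefficient of $G$. We claim that $Y\ll g\star f$. This holds for the empty
product. If it holds for $Y$, then \eqref{E8} gives
$$
\begin{aligned}
Y\star A(z)&=A(z+\tfrac12\partial_w)Y
\ll A^\#(z+\tfrac12\partial_w)(g\star f)=g\star(fA^\#),\\
Y\star A(w)&=A(w-\tfrac12\partial_z)Y
\ll A^\#(w+\tfrac12\partial_z)(g\star f)=(A^\#g)\star f.
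\end{aligned}
$$
The claim follows by induction. It implies $\|Y\|_r\le\|g\star f\|_r$ for
every $r>0$.

Choose $t_j>s_j$ and $\varepsilon>0$ with $r=2\varepsilon+\sum_jt_j<1$. Put
$a=\varepsilon+\sum_{j\in I}t_j$ and $b=r-a>0$. By Lemma \ref{L1},
$\|f\|_a\|g\|_b\le C\prod_j\|F_j\|_{s_j}$. For $\lambda^2=a/(2b)$ and
$\kappa^2=b/(2a)$, equations \eqref{E4} and \eqref{E10} give
$$
(g\star f)(z,w)=\int g(w+\lambda\zeta)f(z+\kappa\overline\zeta)\,
d\mu(\zeta).
$$
Here $b\lambda^2+a\kappa^2=r/2$ and $b\lambda=a\kappa=\sqrt{ab/2}$. Hence, by
\eqref{E3},
$$
|(g\star f)(z,w)|\le2^n\|f\|_a\|g\|_b
\exp\Bigl(a|z|^2+b|w|^2+\frac{ab|z+\overline w|^2}{2-r}\Bigr).
$$
The Cauchy--Schwarz inequality gives
$ab|z+\overline w|^2\le r(b|z|^2+a|w|^2)$. Since $r\le2-r$, the exponent is
at most $r(|z|^2+|w|^2)$, which proves \eqref{E12}.
\end{proof}

We now relate the Moyal product to operators. For $F\in E_r$ on
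$\mathbb C^{2n}$ with $r<1$, define
\begin{equation}\label{E13}
\mathcal SF(z,w)=e^{z\cdot w}\int
F\Bigl(z+\frac\zeta{\sqrt2},\,w+\frac{\overline\zeta}{\sqrt2}\Bigr)\,
d\mu(\zeta).
\end{equation}
This function is entire, and convergence in $E_r$ implies locally uniform
convergence of the transforms. For polynomials, $\mathcal SF=e^{z\cdot w}JF$
by \eqref{E4}. Leibniz's formula gives
$J(z_kF)=(z_k+\frac12\partial_{w_k})JF$ and
$J(w_kF)=(w_k+\frac12\partial_{z_k})JF$. Together with \eqref{E8}, this
yields
\begin{equation}\label{E14}
\begin{aligned}
\mathcal S(z_k\star F)&=z_k\mathcal SF,&\qquad
\mathcal S(w_k\star F)&=\partial_{z_k}\mathcal SF,\\
\mathcal S(F\star z_k)&=\partial_{w_k}\mathcal SF,&
\mathcal S(F\star w_k)&=w_k\mathcal SF.
\end{aligned}
\end{equation}
By Lemma \ref{L1}, these identities extend to all $F\in E_r$ with $r<1$.

Suppose that $h=\mathcal SF(\cdot,w)$ lies in $\mathcal F^2(\mathbb C^n)$
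for a given $w$. Then
$$
\int\zeta^\alpha\overline\zeta^{\,\beta}h(\zeta)e^{z\cdot\overline\zeta}\,
d\mu(\zeta)=\partial^\beta(z^\alpha h)(z)
=\mathcal S(w^\beta\star z^\alpha\star F)(z,w).
$$
The first equality is the reproducing formula when $h$ is a polynomial,
and both of its sides are continuous in $h\in\mathcal F^2(\mathbb C^n)$. The
second is \eqref{E14}. By \eqref{E10},
$w^\beta\star z^\alpha=J(z^\alpha w^\beta)$. Consequently, every polynomial
$Q$ with $\partial_z\cdot\partial_wQ=0$, and hence $JQ=Q$, satisfies
\begin{equation}\label{E15}
\int Q(\zeta,\overline\zeta)h(\zeta)e^{z\cdot\overline\zeta}\,d\mu(\zeta)
=\mathcal S(Q\star F)(z,w).
\end{equation}

\section{A cancellation lemma}\label{S3}

Let $\mathcal K$ be the Fock space on $\mathbb C^{2n}$ with inner product
$$
\langle F,G\rangle_{\mathcal K}
=\int F(\zeta/\sqrt2)\,\overline{G(\zeta/\sqrt2)}\,d\mu_{2n}(\zeta).
$$
For $r<1$, the space $E_r$ embeds continuously in $\mathcal K$. Define
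$$
F^\dagger(x)=\overline{F(-x^*)}=\overline{F(-\overline w,\overline z)},
\qquad\text{so that}\qquad z_k^\dagger=-w_k,\quad w_k^\dagger=z_k.
$$
The operator in \eqref{E7} has real coefficients and is invariant under
$(z,w)\mapsto(-w,z)$. Hence $(F\star G)^\dagger=F^\dagger\star G^\dagger$.
Clearly also $(FG)^\dagger=F^\dagger G^\dagger$. The next lemma expresses
the invariance of the Hermitian form discussed in
\cite[Section 3.1.1]{Klyuev}. We include the short proof.

\begin{lemma}\label{L4}
All polynomials $F,U$ on $\mathbb C^{2n}$ satisfy
\begin{equation}\label{E16}
\langle U,F\rangle_{\mathcal K}=(U\star F^\dagger)(0),\qquad
\|F\star U\|_{\mathcal K}=\|U\star F^\dagger\|_{\mathcal K}.
\end{equation}
\end{lemma}

\begin{proof}
Since $F^\dagger(\zeta^*)=\overline{F(\zeta)}$, the first identity is
\eqref{E11} with $x=0$ and $\lambda=\kappa=1/\sqrt2$.

The monomials are orthogonal in $\mathcal K$, with
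$\|x^\alpha\|_{\mathcal K}^2=2^{-|\alpha|}\alpha!$. Thus multiplication by
$x_k$ and $\frac12\partial_{x_k}$ are adjoint on polynomials. By
\eqref{E8}, the identity
$$
\langle F\star U,Q\rangle_{\mathcal K}
=\langle U,Q\star F^\dagger\rangle_{\mathcal K}
\qquad\text{for all polynomials }U,Q
$$
holds when $F$ is a coordinate. The polynomials $F$ for which it holds form
a unital subalgebra for $\star$, so it holds for all $F$. Using it twice,
we obtain
$$
\|F\star U\|_{\mathcal K}^2
=\langle U,F\star U\star F^\dagger\rangle_{\mathcal K}
=\overline{\langle F\star(U\star F^\dagger),U\rangle_{\mathcal K}}
=\|U\star F^\dagger\|_{\mathcal K}^2.
$$
This is the second identity.
\end{proof}

\begin{proposition}\label{P2}
Let $0<r<1$, and let $F_m,G_m$ be polynomials on $\mathbb C^{2n}$ such that
$$
F_m\to F,\qquad G_m\to G,\qquad F_m\star G_m\to0\qquad\text{in }E_r.
$$
Then $F=0$ or $G=0$.
\end{proposition}

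\begin{proof}
Let $H$ be a polynomial. By Lemma \ref{L1}, $F_m\star G_m\star H\to0$ in
$E_t$ for $r<t<1$, and hence in $\mathcal K$. Lemma \ref{L4} gives
$$
\|G_m\star H\star F_m^\dagger\|_{\mathcal K}
=\|F_m\star G_m\star H\|_{\mathcal K}\longrightarrow0.
$$
Convergence in $\mathcal K$ implies convergence of every derivative at
zero. Therefore
\begin{equation}\label{E17}
(H_1\star G_m\star H\star F_m^\dagger\star H_2)(0)\longrightarrow0
\end{equation}
for all polynomials $H_1,H,H_2$.

Fix multi-indices $\alpha,\beta$. Repeated use of \eqref{E9} writes
$(x^\alpha G_m)\star(x^\beta F_m)^\dagger$ as a finite sum of products of
the form in \eqref{E17}, with $H_1,H,H_2$ independent of $m$. The first
identity in \eqref{E16} now gives
$$
\langle x^\alpha G,x^\beta F\rangle_{\mathcal K}
=\lim_{m\to\infty}
\bigl((x^\alpha G_m)\star(x^\beta F_m)^\dagger\bigr)(0)=0.
$$
The function $G(\zeta/\sqrt2)\overline{F(\zeta/\sqrt2)}$ belongs to
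$\mathcal D_r$, so it vanishes by \eqref{E5}. Since $F$ and $G$ are entire,
one of them is zero.
\end{proof}

\section{Finite products}\label{S4}

We first show that finite rank forces the function $F$ in \eqref{E13} to
vanish. The passage from decay on the set $w=-\overline z$ to a
contradiction, through Wronskians and Liouville's theorem, follows
Borichev and Rozenblum \cite{BR}.

\begin{lemma}\label{L5}
Let $F\in E_r$ with $r<1$. If the functions $\mathcal SF(\cdot,w)$,
$w\in\mathbb C^n$, span a finite-dimensional space, then $F=0$.
\end{lemma}

\begin{proof}
For a polynomial $G$, shift \eqref{E13} by \eqref{E4} with $p=-z/\sqrt2$
and $q=\overline z/\sqrt2$. This gives
$$
\mathcal SG(z,-\overline z)=e^{-|z|^2/2}\int
G\Bigl(\frac\zeta{\sqrt2}+\frac z2,\,
\frac{\overline\zeta}{\sqrt2}-\frac{\overline z}2\Bigr)
e^{(z\cdot\overline\zeta-\overline z\cdot\zeta)/\sqrt2}\,d\mu(\zeta).
$$
By Lemma \ref{L1}, the formula holds for all $G\in E_t$ with $t<1$. The last
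exponential has modulus one, so
$$
|\mathcal SG(z,-\overline z)|\le(1-t)^{-n}\|G\|_t\,e^{-(1-t)|z|^2/2}.
$$
Taking $G=w^\alpha\star F\star z^\beta$ and using \eqref{E14}, we obtain
\begin{equation}\label{E18}
(\partial_z^\alpha\partial_w^\beta\mathcal SF)(z,-\overline z)
\longrightarrow0\qquad\text{as }|z|\to\infty.
\end{equation}

Suppose that the span has dimension $d\ge1$. Then
$\mathcal SF=\sum_{i=1}^da_i(z)b_i(w)$, where $(a_i)$ and $(b_i)$ are
linearly independent families of entire functions. Their sequences of
Taylor coefficients are linearly independent as well. We can therefore
choose multi-indices $\alpha_1,\ldots,\alpha_d$ and $\beta_1,\ldots,\beta_d$
for which
$$
A(z)=\det\bigl(\partial^{\alpha_k}a_i(z)\bigr),\qquad
B(w)=\det\bigl(\partial^{\beta_l}b_i(w)\bigr)
$$
are nonzero at the origin. Now
$A(z)B(w)=\det(\partial_z^{\alpha_k}\partial_w^{\beta_l}\mathcal SF(z,w))$.
By \eqref{E18}, the entire function $A(z)\overline{B(-\overline z)}$ tends
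to zero at infinity. It is nonzero at the origin, which contradicts
Liouville's theorem.

Hence $\mathcal SF=0$. By \eqref{E9} and \eqref{E14},
$\mathcal S(x^\alpha F)=0$ for every $\alpha$. Evaluating at zero and
applying \eqref{E5} shows that $F$ vanishes on $w=\overline z$. Thus $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
It is immediate that (\ref{T1c}) implies (\ref{T1a}) and that (\ref{T1a})
implies (\ref{T1b}). For the remaining implication, we first compute the
action of $T$ on kernels.

Choose $s_j\in(c_j,1/2)$ satisfying whichever of \eqref{E1} and \eqref{E2}
is assumed. Let $\Phi_j$ be the extension of $\varphi_j$ from
Lemma \ref{L2}. Its Taylor polynomials $\Phi_{j,m}$ converge to it in
$E_{s_j}$. Take $r\in[1/2,1)$ for which \eqref{E12} holds. Putting
$F_1=\cdots=F_{j-1}=1$ in \eqref{E12} and using multilinearity, we see that
\begin{equation}\label{E19}
W_j=\lim_{m_j,\ldots,m_N\to\infty}
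\Phi_{j,m_j}\star\cdots\star\Phi_{N,m_N}
\end{equation}
exists in $E_r$. Set $W_{N+1}=1$. If $m_j=m$ is fixed and the other indices
tend to infinity, the product in \eqref{E19} converges in $E_r$ to
$\Phi_{j,m}\star W_{j+1}$. Consequently,
$\Phi_{j,m}\star W_{j+1}\to W_j$ in $E_r$.

We claim that
\begin{equation}\label{E20}
T_{\varphi_j}\cdots T_{\varphi_N}K_{\overline w}=\mathcal SW_j(\cdot,w),
\qquad w\in\mathbb C^n.
\end{equation}
For $j=N+1$, both sides equal $e^{z\cdot w}$. Assume the claim for $j+1$
and put $h=\mathcal SW_{j+1}(\cdot,w)$. Since $T$ is defined on kernels,
$h\in\operatorname{Dom}(T_{\varphi_j})$. By \eqref{E6}, the Cauchy--Schwarz
inequality, and \eqref{E15},
$$
\begin{aligned}
T_{\varphi_j}h(z)
&=\lim_{m\to\infty}\int\Phi_{j,m}(\zeta,\overline\zeta)h(\zeta)
e^{z\cdot\overline\zeta}\,d\mu(\zeta)\\
&=\lim_{m\to\infty}\mathcal S(\Phi_{j,m}\star W_{j+1})(z,w)
=\mathcal SW_j(z,w).
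\end{aligned}
$$
This proves \eqref{E20}.

Now assume (\ref{T1b}). Lemma \ref{L5} and \eqref{E20} give $W_1=0$. Since
$W_{N+1}=1$, there is an index $j$ with $W_j=0$ and $W_{j+1}\ne0$. Apply
Proposition \ref{P2} to
$$
F_m=\Phi_{j,m},\qquad G_m=\Phi_{j+1,m}\star\cdots\star\Phi_{N,m}.
$$
It gives $\Phi_j=0$, and hence $\varphi_j\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Write $A$ and $B$ as sums of products of generators. In these expressions,
replace each $T_\varphi$ by the polynomial $\Phi_m$ of Lemma \ref{L2}, and
replace composition by $\star$. Call the resulting polynomials $F_m$ and
$G_m$. Apply \eqref{E19} and \eqref{E20} to each product that occurs in $A$,
$B$, or $AB$. For some $r<1$, the sequences $F_m$, $G_m$, and
$F_m\star G_m$ have limits $F$, $G$, and $W$ in $E_r$, and
$$
AK_{\overline w}=\mathcal SF(\cdot,w),\qquad
BK_{\overline w}=\mathcal SG(\cdot,w),\qquad
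ABK_{\overline w}=\mathcal SW(\cdot,w).
$$
Lemma \ref{L5} gives $W=0$. By Proposition \ref{P2}, one of the operators,
say $A$, annihilates every kernel. Reversing the products and conjugating
the symbols gives $A'\in\mathcal T$ with
$\langle Ah,k\rangle=\langle h,A'k\rangle$ on $\mathcal H(\mathbb C^n)$.
Taking $h=K_a$ shows that $A'=0$, and then $A=0$.
\end{proof}

\begin{remark}\label{R1}
For pluriharmonic symbols, the growth bounds alone guarantee that the
product is defined on kernels precisely when $\sum_jc_j<1/2$. Condition
\eqref{E2} thus covers this whole range. To see this, let $g\in E_c$ and
$h\in E_t$ on $\mathbb C^n$, with $c+t<1/2$. By \eqref{E4} and polynomial
approximation,
$$
T_{\overline g}h(z)=\int\overline{g(\zeta/\sqrt{2c})}\,
h(z+\sqrt{2c}\,\zeta)\,d\mu(\zeta).
$$
By \eqref{E3}, this function lies in $E_{t/(1-4ct)}\subseteq E_{t+c}$. The
entire parts of a pluriharmonic $\varphi\in\mathcal D_c$ lie in $E_c$ by
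Lemma \ref{L2}, so $T_\varphi$ maps $E_t$ into $E_{t+c}$. Since the kernels
lie in every $E_t$, the condition is sufficient. The symbols
$e^{c_jz_1^2}$ show that it is necessary.
\end{remark}

\section{Zero products with Gaussian symbols}\label{S5}

Qin \cite{QinZero} obtained zero products for $n\ge2$ from relations in a
finite matrix group, using Gaussian symbols that are not harmonic. We also
use a finite group. It is cyclic, and it is generated by the composition of
two operators with symbols $e^{-\alpha z^2}$ and $e^{\beta\overline z^2}$.
The calculation rests on the classical integral (see
\cite{Bargmann} or \cite[Appendix A]{Folland})
\begin{equation}\label{E21}
\int_{\mathbb C}e^{\beta\overline\zeta^2+\tau\zeta^2+w\zeta+z\overline\zeta}
\,d\mu_1(\zeta)
=\frac1{\sqrt{1-4\beta\tau}}
\exp\Bigl(\frac{\tau z^2+zw+\beta w^2}{1-4\beta\tau}\Bigr),
\end{equation}
valid for $|\beta|,|\tau|<1/2$ with the principal square root.

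\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to take $n=1$, since the kernels factor and a symbol depending
only on $z_1$ acts only in that variable. Let $m\ge3$ and $L\ge1$ be
integers, and put $\theta=\pi/m$ and $\omega=e^{2i\theta}$. Suppose that
$\rho>0$ satisfies
\begin{equation}\label{E22}
\rho^2+\sin^2\theta+\frac{\sin^2\theta}{4\rho^2}<\frac14.
\end{equation}
Define
$$
\alpha=(\omega-1)\rho,\qquad\beta=\frac{1-\omega^{-1}}{4\rho},\qquad
\gamma=\frac1{4\rho(1+\omega)}.
$$
Then $\rho<1/2$ and $0<|\alpha|\le|\beta|=\sin\theta/(2\rho)<1/2$. For
$w\in\mathbb C$, set
$$
h_w(z)=e^{\rho z^2+wz+\gamma w^2},\qquad
k_w(z)=e^{\omega\rho z^2+wz+\gamma w^2}.
$$
These functions lie in $\mathcal F^2(\mathbb C)$, and
$k_w=e^{\alpha z^2}h_w$. Both $|\rho+\overline\beta|^2$ and
$|\omega\rho-\overline\beta|^2$ equal the left side of \eqref{E22}. Hence
$e^{\beta\overline z^2}h_w$ and $e^{-\beta\overline z^2}k_w$ lie in
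$L^2(d\mu)$. The relations
$$
1-4\beta\rho=\omega^{-1},\qquad1+4\beta\omega\rho=\omega,\qquad
\omega\beta=\gamma(\omega^2-1)
$$
and \eqref{E21} give
\begin{equation}\label{E23}
T_{e^{\beta\overline z^2}}h_w=e^{i\theta}k_{\omega w},\qquad
T_{e^{-\beta\overline z^2}}k_w=e^{-i\theta}h_{w/\omega}.
\end{equation}

For $0\le l\le m-1$, define the nonzero harmonic symbols
$$
\psi_l(z)=
\begin{cases}
e^{\alpha z^2}-\omega^le^{-i\theta}e^{\beta\overline z^2},
&l\text{ even},\\
e^{i\theta}e^{-\beta\overline z^2}-\omega^le^{-\alpha z^2},
&l\text{ odd}.
\end{cases}
$$
Fix $w$. For a Laurent polynomial $p(t)=\sum_jp_jt^j$, put
$$
h[p]=\sum_jp_jh_{\omega^jw},\qquad k[p]=\sum_jp_jk_{\omega^jw}.
$$
Both functions are zero when $1-t^m$ divides $p$. By \eqref{E23},
\begin{equation}\label{E24}
\begin{aligned}
T_{\psi_l}h[p]&=k[(1-\omega^lt)p]&&\text{for even }l,\\
T_{\psi_l}k[p]&=h[t^{-1}(1-\omega^lt)p]&&\text{for odd }l,
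\end{aligned}
\end{equation}
and in each case the argument belongs to the domain of the operator.

Let $\chi(z)=e^{\rho z^2/L}$. Then $T_\chi^L$ is defined on kernels, and
$T_\chi^LK_{\overline w}=e^{-\gamma w^2}h[1]$. Since
$\prod_{l=0}^{m-1}(1-\omega^lt)=1-t^m$, successive applications of
\eqref{E24} give
$$
T_{\psi_{m-1}}\cdots T_{\psi_1}T_{\psi_0}T_\chi^LK_{\overline w}=0.
$$
This product has $m+L$ factors, and all its symbols lie in $\mathcal D_c$
with
$$
c=\max\Bigl\{\frac{\sin\theta}{2\rho},\frac\rho L\Bigr\}.
$$

For $m=16$, $L=1$, and $\rho=1/3$, we have $\sin\theta<1/5$. The left side
of \eqref{E22} is less than $\frac19+\frac{13}{100}<\frac14$, and $c=1/3$.
This is the example with $17$ factors.

Given $\Gamma>\pi+\frac12$, fix $\rho\in(0,1/2)$ with
$\pi/(2\rho)+\rho<\Gamma$. Put $L=\lceil\rho N/\Gamma\rceil$ and $m=N-L$.
Then $\rho/L\le\Gamma/N$, and
$m/N\to1-\rho/\Gamma>\pi/(2\rho\Gamma)$ as $N\to\infty$. For large $N$,
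condition \eqref{E22} holds and
$\sin\theta/(2\rho)\le\pi/(2\rho m)\le\Gamma/N$.
\end{proof}

\begin{remark}\label{R2}
Finite rank cannot be weakened to compactness in Theorem \ref{T1}. Let
$n=1$, let $a>0$ be small, and put $\lambda=1/(1+4a^2)$. By \eqref{E21},
$$
T_{e^{-\lambda az^2}}T_{e^{-a\overline z^2}}T_{e^{az^2}}
T_{e^{\lambda a\overline z^2}}
$$
agrees on kernels with the compact operator
$h(z)\mapsto\sqrt\lambda\,h(\lambda z)$.
\end{remark}

\section{Products of two factors}\label{S6}

A measurable symbol need not be covered by Proposition \ref{P2}, so we use
a norm identity in $L^2(dV)$ instead. As in \cite{BL,BR}, we pair kernels at
opposite points. This produces the Fourier transform
$$
\widehat v(z)=\pi^{-n}\int v(\zeta)
e^{z\cdot\overline\zeta-\overline z\cdot\zeta}\,dV(\zeta),
$$
which is unitary on $L^2(dV)$. We denote the inner product and norm of this
space by $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$.

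\begin{proof}[Proof of Theorem \ref{T3}]
If $T_\varphi T_u$ annihilates the kernels, then
\begin{equation}\label{E25}
\langle T_uK_a,T_{\overline\varphi}K_z\rangle=0,\qquad a,z\in\mathbb C^n.
\end{equation}
If $T_uT_\varphi$ does, the same relation holds for the pair
$\overline\varphi,\overline u$. We may therefore assume \eqref{E25}.

The function $e^{R|\zeta|}$ is dominated by a finite sum of moduli of
kernels. Hence $\varphi e^{R|\zeta|}$ and $ue^{R|\zeta|}$ lie in $L^2(d\mu)$
for every $R>0$. With $v=ue^{-|\zeta|^2}$, it follows that
\begin{equation}\label{E26}
ve^{|\zeta|^2/2+R|\zeta|}\in L^1(dV)\cap L^2(dV),\qquad R>0.
\end{equation}
Write $\varphi=f+\overline g$. We have
$$
T_{\overline\varphi}K_z(\zeta)=\bigl(g(\zeta)+\overline{f(z)}\bigr)K_z(\zeta),
$$
because both sides are entire in $(\zeta,\overline z)$ and agree for
$\zeta=z$ by the mean value property. In particular,
$g\in\mathcal F^2(\mathbb C^n)$, so $|g(\zeta)|\le Ce^{|\zeta|^2/2}$.
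Equation \eqref{E25} becomes
$$
\int v(\zeta)\bigl(f(z)+\overline{g(\zeta)}\bigr)
e^{\zeta\cdot\overline a+z\cdot\overline\zeta}\,dV(\zeta)=0.
$$
By \eqref{E26}, we may differentiate in $\overline a$ under the integral.
Setting $a=-z$ afterwards gives
\begin{equation}\label{E27}
f\,\widehat{pv}=-\widehat{\overline gpv}
\qquad\text{for every holomorphic polynomial }p.
\end{equation}

Fix $p$ and put $y=pv$. By \eqref{E26} and \eqref{E27}, the function
$\overline f\,\widehat y$ lies in $L^2(dV)$ and has norm $\|gy\|_2$. For a
holomorphic polynomial $q$, equation \eqref{E27} applied to $qp$ gives
$$
\langle\widehat{qy},\overline f\,\widehat y\rangle_2
=\langle f\,\widehat{qy},\widehat y\rangle_2
=-\langle\overline gqy,y\rangle_2=-\langle qy,gy\rangle_2.
$$
Let $q\to g$ in $\mathcal F^2(\mathbb C^n)$. Then
$(q-g)e^{-|\zeta|^2/2}\to0$ uniformly, so $qy\to gy$ in $L^2(dV)$ by
\eqref{E26}. Thus
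$\langle\widehat{gy},\overline f\,\widehat y\rangle_2=-\|gy\|_2^2$, and
$$
\|\overline f\,\widehat y+\widehat{gy}\|_2^2
=\|gy\|_2^2-2\|gy\|_2^2+\|gy\|_2^2=0.
$$
We have proved that
\begin{equation}\label{E28}
\overline f\,\widehat{pv}+\widehat{gpv}=0
\qquad\text{for every holomorphic polynomial }p.
\end{equation}

All the transforms in \eqref{E28} are smooth by \eqref{E26}, and
$\partial_{\overline z_k}$ corresponds to multiplication by $-\zeta_k$.
Differentiate \eqref{E28} for $p=1$ with respect to $\overline z_k$, and add
\eqref{E28} for $p=\zeta_k$. The result is
$$
\overline{\partial_kf}\;\widehat v=0,\qquad1\le k\le n.
$$
Suppose that $u$ is not zero almost everywhere. Then $\widehat v\ne0$ on a
nonempty open set, so $f$ is constant. Equation \eqref{E27} with $p=1$ now
says that $\widehat{\varphi v}=0$. Hence the real analytic function
$\varphi$ vanishes on a set of positive measure, and $\varphi\equiv0$.
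\end{proof}

\begin{remark}\label{R3}
For pluriharmonic symbols whose Toeplitz operators are defined on kernels,
Problem \ref{Q1} has an affirmative answer when $N\le2$ and a negative one
when $N\ge17$. We do not know the least $N$ for which it fails. Improving
the constants in \eqref{E1} and \eqref{E2} would need more than
Proposition \ref{P2}, which is false for every $r>1$. Indeed,
$e^{-2z\cdot w}\in E_1$ and $w_1\star e^{-2z\cdot w}=0$.
\end{remark}

\end{document}
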